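\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,hmargin=3cm,vmargin=3.3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

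\begin{document}

\title[A short proof of the rough Frobenius theorems]{A short proof of the
Frobenius theorems for Pfaff systems driven by H\"older functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two Frobenius theorems of Stepanov and Trevisan for
Pfaff systems $\mathrm{d}\theta=f(\cdot,\theta)\dd g$, where $g$ is a H\"older
function of several variables. The system is solved along staircase paths, and
sorting the steps of a staircase shows that the result depends only on its
endpoints. The only tool taken from the literature is the basic estimate for
Young integrals. The argument treats both theorems at once, in their full range
of exponents. It gives a necessary and sufficient condition for solvability,
which contains the common generalization conjectured by those authors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

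A system that prescribes all the partial derivatives of an unknown map is
overdetermined. According to the classical Frobenius theorem
\cite[Chapter~VI]{hartman}, it is locally solvable for all initial data exactly
when the associated vector fields commute. Equivalently, integrating the system
along a path must give a result that depends only on the endpoints. The second
formulation involves no derivatives of the coefficients, and it is the one we
shall use when these are rough.

\subsubsection*{The model problem}
The theorem has been extended to Lipschitz data in \cite{simic,rampazzo,MM}, to
log-Lipschitz data in \cite{yao}, and to certain continuous distributions of
planes in \cite{LTW}. Stepanov and Trevisan \cite{ST} went further and allowed
derivatives of H\"older functions among the coefficients. Given an interval $I$,
a ``signal'' $g\in C^\beta(I^m;\R^k)$ and a map
$f\colon I^m\times\R^d\to\R^{d\times k}$ with columns $f_1,\dots,f_k$, they look
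for $\theta\colon I^m\to\R^d$ such that
$\mathrm{d}\theta=\sum_j f_j(\cdot,\theta)\dd g^j$, in the sense that
\begin{equation}\label{eq:pfaff}
\theta_q-\theta_p=f(p,\theta_p)(g_q-g_p)+o(|q-p|)
\quad\text{as $q\to p$, for every $p\in I^m$.}
\end{equation}
They assume that $f(p,x)$ is differentiable with respect to $(g_p,x)$, with a
bounded $\gamma$-H\"older derivative, and that
\begin{equation}\label{eq:exponents}
\beta,\gamma\in(0,1],\qquad \beta(2+\gamma)>2.
\end{equation}

They prove existence and uniqueness in two situations. In the first,
$\mathrm{d}g^i\wedge\mathrm{d}g^j=0$ for all $i,j$ \cite[Theorem~4.3]{ST}. The
proof develops a theory of ``$g$-jets'' and finds a fixed point in a space of
jets. In the second, each $g^i$ depends only on the $i$-th coordinate and $f$
satisfies a commutation condition \cite[Theorem~4.4]{ST}. Here the proof is an
induction on $m$, based on a theorem on differentiability of Young equations
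with respect to a rough parameter \cite[Theorem~E.1]{ST}. In
\cite[Section~5]{ST} they conjecture a statement containing both results, and
explain why neither method reaches it. We know of no other proof of these
theorems.

\subsubsection*{Involutivity on small rectangles}
Along a curve, \eqref{eq:pfaff} is an ordinary Young differential equation. Solve
it along the two routes joining opposite vertices of a rectangle $Q$ of diameter
$h$. A second-order expansion shows that the two results differ by
\[
\sum_{i<j}\Omega_{ij}\int_{\partial Q}g^i\dd g^j+O\big(h^{\beta(2+\gamma)}\big),
\]
where $\Omega_{ij}$ is the formal Lie bracket of the $i$-th and $j$-th vector
fields. In the first situation above the integrals vanish, and in the second the
brackets do. In both, only the error term remains. One passes from a path to
another across $O(h^{-2})$ such rectangles, so \eqref{eq:exponents} makes the
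total error tend to zero.

\subsubsection*{Results}
Theorem~\ref{thm:main} says that \eqref{eq:pfaff} is solvable for all initial
data if and only if the sum displayed above is $o(h^2)$, and that the solution is
then unique. Both theorems of \cite{ST} and the conjecture follow at once
(Corollary~\ref{cor:ST}), as does stability (Corollary~\ref{cor:stability}). The
proof uses no jets, no differentiation of solutions with respect to parameters
and no induction on the dimension. We prove everything except Young's
estimate~\eqref{eq:young}.

The ingredients have well-known antecedents. Moving a lattice path across small
rectangles is the argument by which Arnold \cite[\S39]{arnold} proves that
commuting smooth vector fields have commuting flows. Abstract versions of it are
the knitting lemmas of Curry and Manchon \cite{CM} and of Teixeira
\cite{teixeira}; the latter also uses medians of three points, in trees, much as
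we do in a cube. Young equations go back to Lyons \cite{lyons}, see \cite{NR,CDH}
for time-dependent coefficients, and second-order expansions of their solutions
are standard \cite{davie,FH}. The notion of differentiability is that of
\cite{ST}, and Lemma~\ref{lem:taylor} is a variant of estimates found there. When
$f$ does not depend on $x$, Proposition~\ref{prop:rectangle} is essentially the
estimate behind \cite[Proposition~2.8]{ST}. Our contribution is to apply that
estimate to the nonlinear transport along curves, which makes the rest of the
original proofs unnecessary.

\subsubsection*{Notation}
The interval $I$ is bounded, $\R^m$ carries the $\ell^1$ norm, and $L:=m|I|$. We
write $u_p=u(p)$ and $\delta u_{pq}=u_q-u_p$. The $\alpha$-H\"older seminorm is
$[u]_\alpha$, and $C^\alpha$ is the space of bounded maps with
$[u]_\alpha<\infty$, also for $\alpha=1$.

Young's theorem \cite{young}, see also \cite[Chapter~4]{FH}, states that if
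$a\in C^\alpha$ and $z\in C^\beta$ on a compact interval and $\alpha+\beta>1$,
then the Riemann--Stieltjes integral $\int a\dd z$ exists and, for all $s,t$,
\begin{equation}\label{eq:young}
\Big|\int_s^t a\dd z-a_s\,\delta z_{st}\Big|
\le C(\alpha,\beta)\,[a]_\alpha[z]_\beta\,|t-s|^{\alpha+\beta}.
\end{equation}
For such $a$, $z$ and any function $\phi$, it follows that
\begin{equation}\label{eq:ftc}
\delta\phi_{st}=a_s\,\delta z_{st}+o(|t-s|)\ \text{ at every $s$}
\quad\Longrightarrow\quad \delta\phi_{st}=\int_s^t a\dd z,
\end{equation}
because $\phi-\int a\dd z$ has zero derivative everywhere.

A \emph{curve} is a $1$-Lipschitz map $c\colon[0,\ell]\to I^m$ with $\ell\le L$,
and $\int_c a\dd g:=\int_0^\ell (a\circ c)\dd(g\circ c)$. Polygonal lines are
parametrized by arclength, and $c\cdot c'$ is $c$ followed by $c'$. A
\emph{rectangle} $Q=[p;v,w]\subseteq I^m$ has a vertex $p$ and sides $v,w$
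parallel to two different coordinate axes. Its two routes from $p$ to $p+v+w$ are
$c_Q^+$, through $p+v$, and $c_Q^-$, through $p+w$. We set
$\int_{\partial Q}:=\int_{c_Q^+}-\int_{c_Q^-}$.

\section{Differentiability and transport along curves}

\subsection{Derivatives with respect to the signal}

\begin{definition}[\cite{ST}]
The map $f$ is \emph{$(g,x)$-differentiable}, with derivative
$\D f=(\D_gf,\D_xf)$, if at every $(p,x)$ the remainder
\[
\mathcal R:=f(q,x')-f(p,x)-\D_gf(p,x)\,\delta g_{pq}-\D_xf(p,x)(x'-x)
\]
is $o(|q-p|+|x'-x|)$ as $(q,x')\to(p,x)$. The components of $\D_gf$ are denoted
by $\partial_{g^i}f_j$.
\end{definition}

We measure the distance between $(p,x)$ and $(q,x')$ by
$\rho:=|q-p|^\beta+|x'-x|$. The following is assumed from now on.

\begin{assumption}\label{ass}
The exponents satisfy \eqref{eq:exponents}, $f$ is $(g,x)$-differentiable, and
for some constant $K$
\[
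[g]_\beta\le K,\quad \inf_p|f(p,0)|\le K,\quad |\D f|\le K,\quad
|\D f(q,x')-\D f(p,x)|\le K\rho^\gamma .
\]
\end{assumption}

Since $I$ is bounded, the hypotheses $g\in C^\beta$ and $\D f\in C^\gamma$ of
\cite{ST} imply these bounds. The map $f$ itself may be unbounded. Note that
\eqref{eq:exponents} gives $2\beta\ge\beta(1+\gamma)>1$. Constants $C$ depend
only on $m,k,d,\beta,\gamma,|I|,K$. Constants $C_R$, and those implicit in
$O(\cdot)$, may depend also on a bound $R$ for the initial value.

\begin{lemma}[Taylor formula]\label{lem:taylor}
One has $|\mathcal R|\le C\rho^{1+\gamma}$ and $|f(q,x')-f(p,x)|\le C\rho$. In
particular, $|f(p,x)|\le C(1+|x|)$.
\end{lemma}

\begin{proof}
Let $(p_t,x_t)$, $t\in[0,1]$, be the affine path from $(p,x)$ to $(q,x')$. Put
$a_t=\D f(p_t,x_t)$ and $z_t=(g(p_t),x_t)$, so that
$[a]_{\beta\gamma}\le K\rho^\gamma$ and $[z]_\beta\le C\rho$. By \eqref{eq:ftc},
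$f(q,x')-f(p,x)=\int_0^1a\dd z$, and \eqref{eq:young} gives the first bound. The
second follows from the first when $x'=x$, because then $\rho\le L^\beta$, and
from $|\D_xf|\le K$ when $q=p$. The triangle inequality gives the general case.
\end{proof}

\subsection{Transport}

The next lemma is the usual well-posedness statement for Young equations. We
recall its proof, a Picard iteration, in Appendix~\ref{app:young}.

\begin{lemma}[transport]\label{lem:transport}
For every curve $c\colon[0,\ell]\to I^m$ and $x\in\R^d$ there is a unique
$y\in C^\beta([0,\ell];\R^d)$ such that
\begin{equation}\label{eq:yde}
y_t=x+\int_0^t f(c,y)\dd z,\qquad\text{where } z:=g\circ c.
\end{equation}
Set $T_cx:=y_\ell$. If $|x|,|x'|\le R$, then
\begin{gather}
|y_t|\le C_R,\qquad [y]_\beta\le C_R,\qquad
|\delta y_{st}-f(c_s,y_s)\,\delta z_{st}|\le C_R|t-s|^{2\beta},
\label{eq:first-order}\\
|T_cx-T_cx'|\le C_R|x-x'|.\label{eq:lip}
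\end{gather}
\end{lemma}

By uniqueness, $T_{c\cdot c'}=T_{c'}\circ T_c$ whenever $c\cdot c'$ is a curve.

\subsection{The two routes around a rectangle}

Define the $\R^d$-valued functions
\[
B_{ij}:=\partial_{g^i}f_j+(\D_xf_j)f_i,\qquad \Omega_{ij}:=B_{ij}-B_{ji},
\]
and, for a rectangle $Q=[p;v,w]$ and $x\in\R^d$,
\[
A^{ij}(Q):=\int_{\partial Q}g^i\dd g^j,\qquad
\kappa(Q,x):=\sum_{i<j}\Omega_{ij}(p,x)\,A^{ij}(Q).
\]
We have $A^{ij}=-A^{ji}$. Indeed, $2\beta>1$, so \eqref{eq:ftc} shows that
$\int_cg^i\dd g^j+\int_cg^j\dd g^i$ is the increment of $g^ig^j$ between the
endpoints of $c$.

\begin{proposition}\label{prop:rectangle}
For every rectangle $Q$ and $|x|\le R$,
\begin{equation}\label{eq:rectangle}
\big|T_{c_Q^+}x-T_{c_Q^-}x-\kappa(Q,x)\big|\le C_R\diam(Q)^{\beta(2+\gamma)}.
\end{equation}
\end{proposition}

\begin{proof}
Let $c\colon[0,\ell]\to I^m$ be a curve from $p$ to $q$, let $y$ solve
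\eqref{eq:yde}, and put $F^j_t=f_j(c_t,y_t)$. Inserting \eqref{eq:first-order} in
the Taylor formula, we get
\[
\delta F^j_{st}=\sum_iB_{ij}(c_s,y_s)\,\delta z^i_{st}
+O\big(|t-s|^{\beta(1+\gamma)}\big).
\]
Moreover $B_{ij}(c_s,y_s)=B_{ij}(p,x)+O(\ell^{\beta\gamma})$, by
Assumption~\ref{ass}, Lemma~\ref{lem:taylor} and \eqref{eq:first-order}. Hence
\[
E^j_t:=F^j_t-f_j(p,x)-\sum_iB_{ij}(p,x)\,\delta z^i_{0t}
\]
satisfies $E^j_0=0$ and $[E^j]_\beta\le C_R\ell^{\beta\gamma}$. By
\eqref{eq:young}, $\int_0^\ell E^j\dd z^j=O(\ell^{\beta\gamma+2\beta})$. Since
$T_cx-x=\sum_j\int_0^\ell F^j\dd z^j$, this means that
\[
T_cx=x+f(p,x)\,\delta g_{pq}+\sum_{i,j}B_{ij}(p,x)\int_c(g^i-g^i_p)\dd g^j
+O\big(\ell^{\beta(2+\gamma)}\big).
\]
Take $c=c_Q^\pm$, for which $\ell=\diam(Q)$, and subtract. The terms depending
only on the endpoints cancel. What remains, up to the error, is
$\sum_{i,j}B_{ij}(p,x)A^{ij}(Q)$, which equals $\kappa(Q,x)$ by antisymmetry.
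\end{proof}

\section{Frobenius theorems}

We call the pair $(g,f)$ \emph{involutive} if, for every $R$,
\begin{equation}\label{eq:involutive}
\sup\big\{|\kappa(Q,x)|:\ \diam(Q)\le h,\ |x|\le R\big\}=o(h^2)
\quad\text{as $h\to0$.}
\end{equation}
When $g$ is the identity map, this is the classical condition
$\Omega_{ij}\equiv0$. By a \emph{solution} we mean a map
$\theta\in C^\beta(I^m;\R^d)$ satisfying \eqref{eq:pfaff}.

\begin{theorem}[Frobenius theorem]\label{thm:main}
Under Assumption~\ref{ass}, the following are equivalent:
\begin{enumerate}
\item the pair $(g,f)$ is involutive;
\item for every $(p_0,\vartheta)\in I^m\times\R^d$ there is a solution with
$\theta_{p_0}=\vartheta$.
\end{enumerate}
In this case the solution is unique and, if $|\vartheta|\le R$, it satisfies
\begin{equation}\label{eq:estimates}
|\theta_p|\le C_R,\qquad[\theta]_\beta\le C_R,\qquad
|\delta\theta_{pq}-f(p,\theta_p)\,\delta g_{pq}|\le C_R|q-p|^{2\beta}.
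\end{equation}
\end{theorem}

\begin{proof}[Idea of the proof]
A solution must be obtained by transporting $\vartheta$ from $p_0$. Cut the steps
of a staircase path into $N$ pieces each and sort the pieces by direction. This
takes $O(N^2)$ exchanges, each of which changes the transported value by
$o(N^{-2})$. So the value does not depend on the staircase. The complete proof is
in Appendix~\ref{app:frobenius}.
\end{proof}

The first assertion below is the conjecture of \cite[Section~5]{ST}. Cases (a)
and (b) are Theorems~4.3 and~4.4 there; see Remark~\ref{rem:misprint} for the
reading of the hypothesis in~(b).

\begin{corollary}\label{cor:ST}
Let $\beta,\gamma$ satisfy \eqref{eq:exponents}, let $g\in C^\beta(I^m;\R^k)$,
and let $f$ be $(g,x)$-differentiable with $\D f\in C^\gamma(I^m\times\R^d)$.
Suppose that, for each $i\ne j$, either $A^{ij}\equiv0$ or $\Omega_{ij}\equiv0$.
Then for every $(p_0,\vartheta)\in I^m\times\R^d$ there is a unique solution with
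$\theta_{p_0}=\vartheta$. This applies in particular if
\begin{itemize}
\item[(a)] $\int_{\partial Q}g^i\dd g^j=0$ for all $i\ne j$ and all rectangles
$Q$; or if
\item[(b)] $k=m$, each $g^i$ depends only on the $i$-th coordinate, and for all
$i\ne j$
\begin{equation}\label{eq:commute}
(\D_xf_j)f_i=(\D_xf_i)f_j,\qquad \partial_{g^i}f_j=\partial_{g^j}f_i.
\end{equation}
\end{itemize}
\end{corollary}

\begin{proof}
Assumption~\ref{ass} holds and every term of $\kappa$ vanishes, so
Theorem~\ref{thm:main} applies. In case (a) all the $A^{ij}$ vanish, and in case
(b) all the $\Omega_{ij}$ do.
\end{proof}

\begin{remark}[the commutation condition]\label{rem:misprint}
In \cite[Theorem~4.4]{ST} the first identity in \eqref{eq:commute} is printed as
$f^a_i\,\partial_{x^b}f^a_j=f^a_j\,\partial_{x^b}f^a_i$ for all $a,b$. For $d=1$
the two agree. For $d\ge2$ the printed form is a misprint: the proof in
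\cite[Appendix~D]{ST} uses \eqref{eq:commute}, and the literal statement is
false. For instance, let $m=k=d=2$, $g(s)=s$, $f_1=(1,0)$ and $f_2=(0,\sin x^1)$.
The printed identities hold. But a solution would satisfy
$\theta^1=s^1+\mathrm{const}$, $\partial_1\theta^2=0$ and
$\partial_2\theta^2=\sin\theta^1$, which is impossible.
\end{remark}

\begin{corollary}[stability]\label{cor:stability}
Let $(g^n,f^n)$ and $(g,f)$ be involutive pairs satisfying Assumption~\ref{ass}
with the same $\beta,\gamma,K$. Suppose that $g^n\to g$ and $f^n\to f$ pointwise,
and that $\vartheta^n\to\vartheta$. Then the solutions with these values at $p_0$
converge in $C^{\beta'}$, for every $\beta'<\beta$.
\end{corollary}

\begin{proof}
The bounds \eqref{eq:estimates} are uniform in $n$, so the solutions form a
relatively compact set in $C^{\beta'}$. The $f^n$ are uniformly Lipschitz in $x$,
hence every limit point satisfies \eqref{eq:estimates} for $(g,f)$ and equals
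$\vartheta$ at $p_0$. Uniqueness identifies it.
\end{proof}

\section{Examples and an open question}

\begin{example}[block and triangular signals]
If $g^i$ and $g^j$ depend on one and the same coordinate, then $\int g^i\dd g^j$
takes the same value on $c_Q^+$ and $c_Q^-$, so $A^{ij}\equiv0$. Thus
Corollary~\ref{cor:ST} contains the block diagonal variant of
\cite[Remark~4.5]{ST}. It also covers the triangular signals
$g=(g^1(s),g^2(s,t))$ with $\Omega_{12}\equiv0$, which were left open in
\cite[Section~5]{ST}.
\end{example}

\begin{example}[compositions]
Let $f(p,x)=F(g_p,x)$, where $F$ is differentiable and $DF\in C^\gamma$. Then
$\mathcal R=O(\rho^{1+\gamma})$ with $\D f(p,x)=DF(g_p,x)$, and
Assumption~\ref{ass} holds, although in general $\D f$ is only
$\beta\gamma$-H\"older in $p$. When $k=1$ the sum defining $\kappa$ is empty, so
no further condition is needed.
\end{example}

Lemmas~\ref{lem:taylor} and~\ref{lem:transport} and
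Proposition~\ref{prop:rectangle} require only $\beta(1+\gamma)>1$. The full
strength of \eqref{eq:exponents} serves just to make the right-hand side of
\eqref{eq:rectangle} of order $o(\diam(Q)^2)$. We do not settle the optimality
problem raised in \cite{ST}, which in the present setting reads as follows.

\begin{question}
For which exponents with $\beta(1+\gamma)>1$ and $\beta(2+\gamma)\le2$ does
$\kappa\equiv0$ still imply solvability?
\end{question}

\appendix

\section{Young equations along curves}\label{app:young}

\begin{proof}[Proof of Lemma~\ref{lem:transport}]
On an interval $J=[s,s+\tau]\subseteq[0,\ell]$ put
$\norm{u}_\alpha:=|u_s|+\tau^\alpha[u]_\alpha$ and $\norm{u}:=\norm{u}_\beta$.
Then $\sup_J|u|\le\norm{u}_{\beta\gamma}\le\norm{u}$ and
$\norm{uv}_\alpha\le2\norm{u}_\alpha\norm{v}_\alpha$. Since $[z]_\beta\le K$,
\eqref{eq:young} gives
\begin{equation}\label{eq:integral-norm}
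\Big\|\int_s^{\,\cdot}a\dd z\Big\|\le C\tau^\beta\norm{a}_{\beta\gamma}.
\end{equation}
By Lemma~\ref{lem:taylor}, $\norm{f(c,y)}\le C(1+\norm{y})$. Also
$f(c,y)-f(c,y')=M(y-y')$, where
\[
M_t:=\int_0^1\D_xf\big(c_t,y'_t+r(y_t-y'_t)\big)\dd r,\qquad
\norm{M}_{\beta\gamma}\le K+K\big(\tau^\beta+\norm{y}+\norm{y'}\big)^\gamma.
\]
So the map $(\Gamma y)_t:=y_s+\int_s^tf(c,y)\dd z$ satisfies, for some constant
$C_0$,
\begin{align}
\norm{\Gamma y}&\le|y_s|+C_0\tau^\beta(1+\norm{y}),\label{eq:picard1}\\
\norm{\Gamma y-\Gamma y'}&\le|y_s-y'_s|
+C_0\tau^\beta(1+\norm{y}+\norm{y'})\norm{y-y'}.\label{eq:picard2}
\end{align}

If $C_0\tau^\beta\le1/2$ and $\Gamma y=y$, then \eqref{eq:picard1} yields
$1+\norm{y}\le2(1+|y_s|)$. Iterating at most $n_0:=\lceil L(2C_0)^{1/\beta}\rceil$
times, we see that a solution with $|y_0|\le R$ satisfies
$1+|y_t|\le\Lambda:=2^{n_0}(1+R)$ as long as it exists.

Now let $8C_0\Lambda\tau^\beta\le1$ and $1+|\xi|\le\Lambda$. The complete metric
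space
\[
\{y\in C^\beta(J;\R^d):\ y_s=\xi,\ 1+\norm{y}\le2\Lambda\}
\]
contains every solution on $J$ starting from $\xi$. It is invariant under
$\Gamma$ by \eqref{eq:picard1}, and $\Gamma$ is a contraction on it by
\eqref{eq:picard2}. Hence the solution exists and is unique on $[0,\ell]$, which
is covered by at most $C_R$ such intervals. On each of them \eqref{eq:picard2}
gives $\norm{y-y'}\le2|y_s-y'_s|$ for two solutions, whence \eqref{eq:lip}.

Finally, $|y_{s+\tau}-y_s|\le C\Lambda\tau^\beta$. For $\tau$ as above this
follows from \eqref{eq:integral-norm}, and for larger $\tau$ it holds with a
constant $C_R$ because $|y|\le\Lambda$. Thus $[y]_\beta\le C_R$ and
$[f(c,y)]_\beta\le C_R$, and the last bound in \eqref{eq:first-order} is
\eqref{eq:young}.
\end{proof}

\section{Proof of the Frobenius theorem}\label{app:frobenius}

A \emph{staircase} is a polygonal line with finitely many steps, each parallel to
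a coordinate axis, along which every coordinate is monotone. A staircase from $p$
to $q$ has length $|q-p|$ and stays in the box spanned by $p$ and $q$, so it is a
curve if $p,q\in I^m$. Permuting its steps gives another staircase from $p$
to~$q$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1 (uniqueness and necessity).}
If $\theta$ is a solution and $c$ is a curve from $p$ to $q$, then
$\theta\circ c$ solves \eqref{eq:yde} with $x=\theta_p$, by \eqref{eq:ftc}. Hence
$\theta_q=T_c\theta_p$, which proves uniqueness. Assume (2). Given $Q=[p;v,w]$
and $x$, the solution with $\theta_p=x$ shows that $T_{c_Q^+}x=T_{c_Q^-}x$. Now
\eqref{eq:rectangle} and \eqref{eq:exponents} give (1).

From now on assume (1). By \eqref{eq:rectangle} and \eqref{eq:exponents},
\begin{equation}\label{eq:small}
T_{c_Q^+}\xi-T_{c_Q^-}\xi=o(h^2),
\quad\text{uniformly for $\diam(Q)\le h$ and bounded $\xi$.}
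\end{equation}

\smallskip
\emph{Step 2 (sorting).}
We claim that for a staircase $c$, the value $T_cx$ depends only on $x$ and on
the endpoints of $c$. Let $c$ have $n$ steps. Let $\bar c$ be the staircase with
the same endpoints that moves first along the first axis, then along the second,
and so on. Cut each step of $c$ into $N$ equal pieces. Sorting the pieces by axis
turns $c$ into $\bar c$ through at most $(nN)^2$ exchanges of two consecutive
pieces parallel to different axes. Each exchange replaces a staircase
\[
c'\cdot c_Q^+\cdot c''\quad\text{by}\quad c'\cdot c_Q^-\cdot c'',
\qquad\text{with }\diam(Q)\le2|I|/N.
\]
The points $\xi=T_{c'}x$ and $T_{c_Q^\pm}\xi$ are transports of $x$ along curves.
By \eqref{eq:first-order} they lie in a ball whose radius $R'$ depends neither on
$N$ nor on the exchange. So \eqref{eq:lip} and \eqref{eq:small} show that each
exchange alters the final value by at most
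\[
C_{R'}\big|T_{c_Q^+}\xi-T_{c_Q^-}\xi\big|=o(N^{-2}),
\]
uniformly. Therefore $|T_cx-T_{\bar c}x|\le(nN)^2\,o(N^{-2})$, and the claim
follows as $N\to\infty$.

\smallskip
\emph{Step 3 (existence).}
Define $\theta_p:=T_c\vartheta$, where $c$ is any staircase from $p_0$ to $p$.
Then $\theta_{p_0}=\vartheta$ and $|\theta_p|\le C_R$. Given $p,q\in I^m$, let
$\mu$ be the coordinatewise median of $p_0,p,q$. Each coordinate of $\mu$ lies
between the corresponding coordinates of any two of these three points. In
particular $|p-\mu|+|q-\mu|=|q-p|$, and a staircase from $p_0$ to $\mu$ followed
by one from $\mu$ to $p$ is again a staircase. By Step~2, $\theta_p$ is thus the
transport of $\theta_\mu$ along a curve of length at most $|q-p|$, and
\eqref{eq:first-order} gives
\[
\delta\theta_{\mu p}=O(|q-p|^\beta),\qquad
\delta\theta_{\mu p}=f(\mu,\theta_\mu)\,\delta g_{\mu p}+O(|q-p|^{2\beta}).
\]
The same holds for $\delta\theta_{\mu q}$, with $\delta g_{\mu q}$ on the right.
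Subtracting, we obtain $[\theta]_\beta\le C_R$ and
\[
\delta\theta_{pq}=f(\mu,\theta_\mu)\,\delta g_{pq}+O(|q-p|^{2\beta}).
\]
Since $f(\mu,\theta_\mu)=f(p,\theta_p)+O(|q-p|^\beta)$ by Lemma~\ref{lem:taylor},
this proves \eqref{eq:estimates}. As $2\beta>1$, \eqref{eq:pfaff} follows.
\end{proof}

\end{document}
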